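\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\def\cC{{\mathcal C}}
\def\cH{{\mathcal H}}
\def\cP{{\mathcal P}}
\def\eps{\varepsilon}

\begin{document}

\title{Berge cycles in $r$-colored $r$-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the $r$-color Ramsey numbers of long Berge cycles and Berge paths in $r$-uniform hypergraphs for every $r\ge 3$. For large $n$, the value is $n+\lfloor (n-1)/(2r-2)\rfloor$ for cycles of length $n$, and $n+\lfloor (n-2)/(2r-2)\rfloor$ for paths with $n$ base vertices. Both upper bounds remain true when the complete hypergraph is replaced by a hypergraph of sufficiently high minimum degree.
\end{abstract}

\section{Introduction}

\subsection{Classical results on monochromatic cycles in graphs}

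The {\em Ramsey number} $R_c(F)$ of a graph $F$ is the least $N$ such that every coloring of the edges of $K_N$ with $c$ colors has a monochromatic copy of $F$. Let $P_n$ and $C_n$ denote the path and the cycle on $n$ vertices. For two colors, their Ramsey numbers have been known for about fifty years.

\begin{thm}[Gerencs\'er, Gy\'arf\'as~\cite{GG}]\label{th:GG}
If $n\ge 2$, then $R_2(P_n)=n+\lfloor (n-2)/2\rfloor$.
\end{thm}

\begin{thm}[Rosta~\cite{Ro}; Faudree, Schelp~\cite{FS}]\label{th:FS}
Let $n\ge 5$. Then $R_2(C_n)=3n/2-1$ if $n$ is even, and $R_2(C_n)=2n-1$ if $n$ is odd.
\end{thm}

The path and the even cycle have the same extremal coloring. About a third of the vertices are set aside, the edges meeting them are red, and all other edges are blue.

\subsection{Known results on monochromatic cycles in hypergraphs}

A {\bf Berge cycle} of length $n$ consists of distinct {\bf base vertices} $v_1,\dots,v_n$ and distinct hyperedges $e_1,\dots,e_n$ with $v_i,v_{i+1}\in e_i$ for all $i$, where $v_{n+1}=v_1$. A {\bf Berge path} with $n$ base vertices is defined in the same way, without $e_n$.

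Let $R_c(\cC_n^r)$ be the least $N$ such that every $c$-coloring of the complete $r$-uniform hypergraph $K_N^r$ has a monochromatic Berge cycle of length exactly $n$. Define $R_c(\cP_n^r)$ likewise for Berge paths with $n$ base vertices.

Gy\'arf\'as, Lehel, S\'ark\"ozy and Schelp~\cite{GLSS} conjectured that $R_{r-1}(\cC_n^r)=n$ for large $n$, and proved this for $r=3$. Gy\'arf\'as, S\'ark\"ozy and Szemer\'edi~\cite{GSS} obtained the asymptotic version, and Maherani and Omidi~\cite{MO} settled the case $r=4$. The conjecture is now a theorem.

\begin{thm}[Omidi~\cite{Om}]\label{th:Om}
If $r\ge 4$ and $n>6r\binom{4r}{r-1}$, then $R_{r-1}(\cC_n^r)=n$.
\end{thm}

With $r$ colors a monochromatic hamiltonian Berge cycle need not exist. So $c=r$ is the first case in which the Ramsey number exceeds the trivial bound, and it is the hypergraph counterpart of Theorems~\ref{th:GG} and~\ref{th:FS}. It was solved asymptotically for triple systems.

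\begin{thm}[Gy\'arf\'as, S\'ark\"ozy~\cite{GS}]\label{th:GS}
$R_3(\cC_n^3)=(5/4+o(1))n$.
\end{thm}

As far as we know, the asymptotic value of $R_r(\cC_n^r)$ has been open for every $r\ge4$, and its exact value for large $n$ has been open for every $r\ge 3$. We find the exact value for all $r\ge3$ and all large $n$.

\section{New results}

Our main result is the following.

\begin{thm}\label{th:cycle}
Let $r\ge 3$ and let $n$ be sufficiently large in terms of $r$. Then
\[ R_r(\cC_n^r)=n+\left\lfloor \frac{n-1}{2r-2}\right\rfloor . \]
\end{thm}

For $r=2$ this formula gives the even case of Theorem~\ref{th:FS}. For $r\ge3$ odd cycles need no separate formula. Theorem~\ref{th:GG} extends in the same way.

\begin{thm}\label{th:path}
Let $r\ge 3$ and let $n$ be sufficiently large in terms of $r$. Then
\[ R_r(\cP_n^r)=n+\left\lfloor \frac{n-2}{2r-2}\right\rfloor . \]
\end{thm}

The lower bounds come from a known coloring (see~\cite{GLSS,GS}). Split $n-1+a$ vertices into sets $A_1,\dots,A_r$ with $|A_2|=\dots=|A_r|=a$. Give an $r$-set the least color $j\ge2$ for which it misses $A_j$. If there is no such $j$, give it color $1$.

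\smallskip\noindent
--- \ For $j\ge2$, the hyperedges of color $j$ cover at most $n-1$ vertices.

\smallskip\noindent
--- \ A hyperedge of color $1$ has at most one vertex in $A_1$, so no two consecutive base vertices lie in $A_1$. Hence in color $1$ a Berge cycle has at most $2(r-1)a$ base vertices, and a Berge path has at most $2(r-1)a+1$.

\smallskip\noindent
Now take $a=\lfloor (n-1)/(2r-2)\rfloor$ for cycles and $a=\lfloor (n-2)/(2r-2)\rfloor$ for paths.

We prove the upper bounds in a stronger, Dirac-type form. Here $\delta(\cH)$ is the minimum vertex degree of $\cH$.

\begin{thm}\label{th:main}
For every $r\ge3$ there are $\eta>0$ and $n_0$ such that the following holds for $n\ge n_0$. Let $\cH$ be an $r$-colored $r$-uniform hypergraph on $N$ vertices with $\delta(\cH)\ge(1-\eta)\binom{N-1}{r-1}$.

\smallskip
{\rm (a)} If $N=n+\lfloor \frac{n-1}{2r-2}\rfloor$, then $\cH$ has a monochromatic Berge cycle of length $n$.

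\smallskip
{\rm (b)} If $N=n+\lfloor \frac{n-2}{2r-2}\rfloor$, then $\cH$ has a monochromatic Berge path with $n$ base vertices.
\end{thm}

Our $n_0$ comes from the regularity lemma and is very large. The case of $r+1$ colors remains open. There, $r+1$ disjoint sets, each avoided by one color, give $R_{r+1}(\cC_n^r)\ge n+\lfloor (n-1)/r\rfloor$.

\section{Ramsey numbers of Berge cycles}

This section proves Theorem~\ref{th:main}(a). We follow the plan that F\"uredi, Kostochka and Luo~\cite{FKL} used for hamiltonian Berge cycles in non-uniform hypergraphs. A maximum matching between hyperedges and pairs produces a graph whose cycles lift to Berge cycles, and in which every unmatched hyperedge is a clique. (For earlier uses of such matchings see~\cite{FKL0,GMP}.) One then describes the graphs without the required cycle and examines the hyperedges at a single vertex. We apply the matching to each color separately.

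To describe the resulting $r$ graphs we use \L uczak's method of connected matchings~\cite{Lu}, as in~\cite{GLSS,GSS,GS}. The proofs for $r-1$ colors in~\cite{GSS,MO,Om} build an $r$-set that can have no color, spending about one vertex per color. With $r$ colors one more vertex has to be saved. Lemma~\ref{le:barrier}, our main new step, shows what happens when this is impossible.

Subsections~\ref{ss:tools}--\ref{ss:stab} deal with graphs, and Subsections~\ref{ss:red} and~\ref{ss:end} return to hypergraphs. Throughout, $r\ge3$ and
\[ \lambda:=\frac1{2r-1}. \]

\subsection{Classical tools}\label{ss:tools}

\begin{thm}[P\'osa~\cite{Po}]\label{th:Po}
Let $G$ be a graph on $n\ge3$ vertices. If for every integer $t$ with $1\le t<n/2$ fewer than $t$ vertices have degree at most $t$, then $G$ is hamiltonian.
\end{thm}

\begin{thm}[Tutte--Berge formula~\cite{Be}]\label{th:TB}
If a largest matching of a graph $K$ has $\nu$ edges, then there is a set $S\subseteq V(K)$ such that $K-S$ has at least $|S|+|V(K)|-2\nu$ components.
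\end{thm}

A pair $(W,W')$ of disjoint vertex sets is {\em $\eps$-regular} if its edge density differs by at most $\eps$ from the density of $(U,U')$ whenever $U\subseteq W$, $U'\subseteq W'$, $|U|\ge\eps|W|$ and $|U'|\ge\eps|W'|$.

\begin{thm}[Szemer\'edi~\cite{Sz}, see also~\cite{KS}]\label{th:Sz}
For all $\eps>0$, $r$ and $M_1$ there is $M_2$ with the following property. For any $r$ graphs on a common set of $N\ge M_2$ vertices, this set has a partition $V_0,V_1,\dots,V_M$ such that $M_1\le M\le M_2$, $|V_0|\le\eps N$, $|V_1|=\dots=|V_M|$, and all but at most $\eps M^2$ pairs $(V_p,V_q)$ with $1\le p<q\le M$ are $\eps$-regular in all $r$ graphs.
\end{thm}

The sets $V_1,\dots,V_M$ are called {\em clusters}. The next lemma is the standard embedding step of~\cite{Lu}. We prove the form that we need.

\begin{lem}\label{le:walk}
Let $0<\gamma<1$, $0<\eps\le\gamma^2/10$, $m\ge1/\eps$ and $n\ge3$. Let $W_1,\dots,W_n$ be a cyclic sequence of $m$-sets of vertices of a graph $G$, any two of which are equal or disjoint. Suppose that consecutive sets form $\eps$-regular pairs of density at least $\gamma$, and that no set occurs more than $(1-\gamma/2)m$ times. Then $G$ contains $C_n$.
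\end{lem}

\begin{proof}
If $U$ is a subset of $W_{t-1}$ or of $W_{t+1}$ with $|U|\ge\eps m$, then by regularity fewer than $\eps m$ vertices of $W_t$ have fewer than $(\gamma-\eps)|U|$ neighbors in $U$. So some $v_1\in W_1$ has at least $(\gamma-\eps)m$ neighbors in each of $W_2$ and $W_n$. Reserve a set $Y$ of $\lceil\eps m\rceil\le2\eps m$ neighbors of $v_1$ in $W_n$.

Let $2\le t\le n-1$. Suppose that a path $v_1\dots v_{t-1}$ has been chosen outside $Y$, with $v_p\in W_p$, so that $v_{t-1}$ has more than $\eps m$ unused neighbors in $W_t\setminus Y$. This holds for $t=2$. If $t<n-1$, let $U$ be the set of unused vertices of $W_{t+1}\setminus Y$; then $|U|\ge(\gamma/2-2\eps)m\ge\eps m$. If $t=n-1$, let $U=Y$.

One of the unused neighbors of $v_{t-1}$ in $W_t\setminus Y$ has at least $(\gamma-\eps)|U|$ neighbors in $U$, and we call it $v_t$. Since $(\gamma-\eps)(\gamma/2-2\eps)>\eps$, we can continue when $t<n-1$. Finally, a neighbor of $v_{n-1}$ in $Y$ closes the cycle.
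\end{proof}

\subsection{A lemma on barriers}\label{ss:barrier}

Let $T$ be a finite set and $d>0$. A {\em $d$-barrier} on $T$ is a partition $T=O\cup I\cup S\cup Z$, with empty parts allowed, such that
\[ |O|+|I|\ge|S|+d,\qquad |O|\le|T|/2, \]
and one of the following holds:

\smallskip\noindent
--- \ $|I|>|S|$, in which case the barrier is {\em rich};

\smallskip\noindent
--- \ $I=S=\emptyset$, in which case the barrier is a {\em cut}.

\smallskip
One should think of a graph on $T$ in which no edge leaves $O$ and all neighbors of $I$ lie in $S$. A sequence of elements of $T$, with repetitions allowed, {\em crosses} the barrier if it has two terms $x,y$ in different positions such that
\[ x\in I \text{ and } y\notin S,\qquad\text{or}\qquad x\in O \text{ and } y\notin O. \]

\begin{lem}\label{le:barrier}
Let $(O_i,I_i,S_i,Z_i)$, $i\in[r]$, be $d$-barriers on $T$, and put $D_i:=O_i\cup I_i$. If no sequence of length $r$ crosses all of them, then the barriers can be numbered so that $D_2,\dots,D_r$ are pairwise disjoint subsets of $S_1$.
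\end{lem}

\begin{proof}
In a cut, both $O$ and $T\setminus O$ are non-empty. So any non-empty sequence can be made to cross a given cut by adding one term.

Any two cuts are crossed by a sequence of length two. Indeed, if their sets $O$ and $O'$ are disjoint, take an element of each. Otherwise $|O\cup O'|<|T|$, and we take an element of $O\cap O'$ and an element outside $O\cup O'$. So if all $r$ barriers were cuts, a sequence of length $r$ would cross them all.

Hence some barrier is rich. Write $s_i:=|S_i|$, and number the barriers so that the rich ones are $1,\dots,q$, with $s_1\ge\dots\ge s_q$. Then
\begin{equation}\label{eq:down}
I_i\not\subseteq S_j\qquad\text{whenever } 1\le i<j\le q.
\end{equation}

For $k\in[q]$, call a sequence of length $k$ {\em good} if it crosses the barriers $1,\dots,k$ and, in case $k<q$, has a term outside $S_{k+1}$. There is no good sequence. Indeed, suppose we had one. If $k<q$, then by~\eqref{eq:down} we could append an element of $I_j\setminus S_{j+1}$ for each $j$ with $k<j<q$, and then an element of $I_q$. The result has length $q$ and crosses every rich barrier. Adding one term for each cut contradicts our assumption.

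\begin{claim}\label{cl:inside}
$I_j\subseteq S_1$ for $2\le j\le q$.
\end{claim}

\begin{proof}
Define a digraph on $[q]$ in which $ij$ is an arc if $i\ne j$ and $I_i\not\subseteq S_j$. By~\eqref{eq:down}, $ij$ is an arc whenever $i<j$. Suppose that some arc enters $1$, and let $k\ge2$ be the largest vertex from which $1$ can be reached.

A directed path from $k$ to $1$ stays inside $[k]$. Return from $1$ to $k$ through the remaining vertices of $[k]$ in increasing order. This gives a directed cycle with vertex set $[k]$, of length two if $k=2$. For each arc $ij$ of this cycle choose $x_i\in I_i\setminus S_j$. The sequence $x_1,\dots,x_k$ crosses the barriers $1,\dots,k$. If $k=q$, it is good.

So let $k<q$. No arc goes from $k+1$ to $[k]$, and thus $I_{k+1}\subseteq S_j$ for all $j\in[k]$. In particular $I_{k+1}\cap I_1=\emptyset$. If $1j$ is the arc of the cycle that leaves $1$, then
\[ |I_1\setminus S_j|\ge|I_1|-\bigl(s_j-|I_{k+1}|\bigr)>|I_{k+1}|>s_{k+1}. \]
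So $x_1$ can be chosen outside $S_{k+1}$, and the sequence is again good. This is a contradiction.
\end{proof}

\begin{claim}\label{cl:disjoint}
The sets $I_2,\dots,I_q$ are pairwise disjoint.
\end{claim}

\begin{proof}
Suppose not, and let $k$ be least such that $I_j\cap I_k\ne\emptyset$ for some $j$ with $2\le j<k$. Then $I_2,\dots,I_{k-1}$ are disjoint subsets of $S_1$, so $s_2+\dots+s_{k-1}\le s_1<|I_1|$. Choose
\[ u\in I_1\setminus(S_2\cup\dots\cup S_{k-1}),\qquad v\in I_1\setminus S_k,\qquad x\in I_j\cap I_k, \]
and $x_i\in I_i$ for each $i\ne j$ with $2\le i<k$. These are $k$ terms. The terms $u,v$ cross barrier $1$, the terms $x,u$ cross barrier $j$, the terms $x,v$ cross barrier $k$, and the terms $x_i,u$ cross barrier $i$.

If $k=q$, the sequence is good. If $k<q$ and $I_j\cap I_k\not\subseteq S_{k+1}$, we make it good by choosing $x\notin S_{k+1}$. In the remaining case $I_j\cap I_k\subseteq S_{k+1}\setminus I_1$. Since $I_j\cup I_k\subseteq S_1$, we have $|I_j\cap I_k|>s_j+s_k-s_1$. Therefore
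\[ |I_1\cap(S_k\cup S_{k+1})|\le s_k+s_{k+1}-|I_j\cap I_k|<s_1+s_{k+1}-s_j\le s_1<|I_1|. \]
So we can choose $v\notin S_k\cup S_{k+1}$, and the sequence is good. Every case gives a contradiction.
\end{proof}

By the two claims, $s_2+\dots+s_q\le s_1<|I_1|$. As $S_i=\emptyset$ for cuts, we can fix
\[ u\in I_1\setminus(S_2\cup\dots\cup S_r). \]
Each barrier $i\ge2$ is crossed by $u$ and one suitable further term. For a rich barrier, any element of $I_i$ will do.

Suppose that $O_j\not\subseteq S_1$ for some $j\ge2$. Since $s_1<|I_1|$, we have $|T\setminus S_1|>|T|/2\ge|O_j|$. So $T\setminus S_1$ has elements both inside and outside $O_j$. Choose $v\in T\setminus S_1$ so that exactly one of $u,v$ lies in $O_j$. Then $u,v$ cross the barriers $1$ and $j$, and $r-2$ further terms take care of the other barriers. This is a contradiction. Together with Claim~\ref{cl:inside}, this shows that $D_j\subseteq S_1$ for all $j\ge2$.

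It follows that $u\notin O_j\cup S_j$ for $j\ge2$, so $u$ and any element of $D_j$ cross barrier $j$. If $x\in D_j\cap D_k$ with $2\le j<k$, then the sequence $u,u,x$ crosses the barriers $1$, $j$ and $k$, and $r-3$ further terms take care of the others. Hence $D_2,\dots,D_r$ are pairwise disjoint.
\end{proof}

\subsection{A stability property of graphs without long cycles}\label{ss:stab}

Given graphs $G_1,\dots,G_r$ on a common vertex set, call an $r$-set of vertices {\em stray} if it is a clique in none of them.

\begin{lem}\label{le:stab}
For every $\alpha$ with $0<\alpha\le\lambda/10$ there are $\eta_0>0$ and $N_0$ such that the following holds whenever $N\ge N_0$ and $|n-(1-\lambda)N|\le2$. Let $G_1,\dots,G_r$ be graphs on an $N$-set $V$ with at most $\eta_0N^r$ stray sets, and suppose that none of them contains $C_n$. Then, after renumbering the graphs, $V$ has a partition $A_1,\dots,A_r$ such that

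\smallskip
{\rm (i)} $\bigl||A_j|-\lambda N\bigr|\le\alpha N$ for $2\le j\le r$;

\smallskip
{\rm (ii)} for each $i\in[r]$, at most $\alpha N^2$ ordered pairs $(a,y)\in A_i\times A_1$ satisfy $ay\in E(G_i)$.
\end{lem}

\begin{proof}
Put $\gamma:=\alpha/(15r)$ and $\eps:=\gamma^2/(10r^316^r)$. Apply Theorem~\ref{th:Sz} with $M_1=\lceil\eps^{-2}\rceil$, and put $\eta_0:=(2M_2)^{-r}/3$. The clusters have a common size $m$ with $(1-\eps)N/M\le m\le N/M$. Let $R_i$ be the graph on the clusters whose edges are the pairs that are $\eps$-regular in all $r$ graphs and have density at least $\gamma$ in $G_i$.

\medskip\noindent
{\em Step 1: no non-bipartite component of $R_i$ has a matching that covers at least $(1-\lambda+\gamma)M$ clusters.}

Suppose that a non-bipartite component $K$ has such a matching, with $\nu$ edges. Traverse every edge of a spanning tree of $K$ twice and, if $n$ is odd, go once around an odd cycle. This gives a closed walk through all vertices of $K$ whose length is at most $3M$ and has the parity of $n$. Extend it to length $n$ by going back and forth along the matching edges, using them as equally as possible. For large $N$, each cluster is visited at most
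\[ 3M+\frac n{2\nu}+1\le 3M+(1-\gamma)\frac NM+3\le\Bigl(1-\frac\gamma2\Bigr)m \]
times. By Lemma~\ref{le:walk}, $G_i$ contains $C_n$, a contradiction.

\medskip\noindent
{\em Step 2: a barrier for each graph.}

Let $K$ be a largest component of $R_i$. We partition the clusters into sets $O_i,I_i,S_i,Z_i$ in one of three ways.

\smallskip\noindent
--- \ {\em Type 1:} $|K|\le(1-\lambda+\gamma)M$. Since $\lambda<1/3$, the components can be divided into two groups with at least $(\lambda-\gamma)M$ clusters each. Let these groups be $O_i$ and $Z_i$, and let $I_i=S_i=\emptyset$.

\smallskip\noindent
--- \ {\em Type 2:} $|K|>(1-\lambda+\gamma)M$ and $K$ is bipartite. Let $I_i=V(K)$, let $O_i$ consist of all other clusters, and let $S_i=Z_i=\emptyset$.

\smallskip\noindent
--- \ {\em Type 3:} $|K|>(1-\lambda+\gamma)M$ and $K$ is not bipartite. Let $O_i$ consist of the clusters outside $K$. By Step 1 and Theorem~\ref{th:TB}, there is $S_i\subseteq V(K)$ such that $K-S_i$ has at least $|S_i|-|O_i|+(\lambda-\gamma)M$ components. Call such a component {\em small} if it has at most $\eps M$ clusters. Let $I_i$ be the union of the small components, and $Z_i$ the union of the others. At most $1/\eps\le\gamma M$ components are not small.

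\smallskip
In all three types $|O_i|+|I_i|\ge|S_i|+(\lambda-2\gamma)M$. In types 2 and 3 we also have $|O_i|<M/5$.

The common refinement of the $r$ partitions has at most $4^r$ classes. Discard every class with fewer than $\gamma M/4^r$ clusters, so that at most $\gamma M$ clusters are discarded. Let $T$ be the set of remaining clusters, restrict all partitions to $T$, and put $d:=(\lambda-3\gamma)M$.

We make two adjustments. In type 1, exchange $O_i$ and $Z_i$ if necessary so that $|O_i|\le|T|/2$. In type 3, if now $|I_i|\le|S_i|$, then $|O_i|\ge d$, and we move $I_i\cup S_i$ into $Z_i$. After this, each partition is a $d$-barrier on $T$.

Call a pair of clusters {\em defective} if it is not $\eps$-regular in some $G_i$, or if it lies inside a small component for some $i$ of type 3. There are at most $2r\eps M^2$ defective pairs. By construction,
\begin{equation}\label{eq:sparse}
\parbox{0.85\textwidth}{\em if barrier $i$ has type 1 or 3 and is crossed by two distinct clusters that form a non-defective pair, then this pair has density less than $\gamma$ in $G_i$.}
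\end{equation}

\medskip\noindent
{\em Step 3: no sequence of length $r$ crosses all the barriers.}

Suppose that such a sequence exists. Replace its terms independently by uniformly random clusters from the same classes. The new sequence still crosses every barrier. The probability that some two of its terms coincide or form a defective pair is at most
\[ \binom r2\,\frac{M+4r\eps M^2}{(\gamma M/4^r)^2}<1. \]
So there are $r$ distinct clusters, with no defective pair among them, that cross every barrier.

For each $i$, some two of these clusters have density less than $\gamma$ in $G_i$. For types 1 and 3 this is~\eqref{eq:sparse}. For type 2, one of the clusters lies in a bipartite component of $R_i$. As $r\ge3$, the clusters do not form a clique in $R_i$, and the same conclusion follows.

Consequently, at least $(1-r\gamma)m^r\ge m^r/2>\eta_0N^r$ of the $r$-sets with one vertex in each of these clusters are stray. This is a contradiction.

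\medskip\noindent
{\em Step 4: the partition.}

By Lemma~\ref{le:barrier} we may assume that the sets $D_j=O_j\cup I_j$, $2\le j\le r$, are pairwise disjoint subsets of $S_1$. A barrier of type 2 has $S_i=\emptyset$ and $D_i=T$, so no barrier has type 2. Since $|T|=|S_1|+|D_1|+|Z_1|$, we have
\begin{equation}\label{eq:slack}
|Z_1|+\bigl(|D_1|-|S_1|-d\bigr)+2\Bigl(|S_1|-\sum_{j\ge2}|D_j|\Bigr)+2\sum_{j\ge2}\bigl(|D_j|-d\bigr)=|T|-(2r-1)d\le6r\gamma M .
\end{equation}
Every term on the left is non-negative, and $|S_j|\le|D_j|-d$. Hence the set
\[ F:=Z_1\cup\Bigl(S_1\setminus\bigcup_{j\ge2}D_j\Bigr)\cup\bigcup_{j\ge2}S_j \]
satisfies $|F|\le6r\gamma M<d$.

We claim that $O_1=\emptyset$. Otherwise take $x_1\in O_1$, and take $x_j\in D_j\setminus F$ for each $j\ge2$. The terms $x_1,x_2$ cross barrier $1$, because $x_2\in S_1$. For $j\ge2$, the term $x_j$ and any $x_k$ with $k\notin\{1,j\}$ cross barrier $j$. This contradicts Step 3.

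For $j\ge2$ let $A_j$ be the union of the clusters in $D_j$, and let $A_1$ be the rest of $V$. By~\eqref{eq:slack}, $d\le|D_j|\le d+3r\gamma M$, which gives (i).

At most $(\eps+\gamma+6r\gamma)N\le7r\gamma N$ vertices lie in $V_0$, in a discarded cluster, or in a cluster of $F$. Let $a\in A_i$ and $y\in A_1$ be vertices that are not among these. Then the cluster of $y$ belongs to $I_1$ and not to $S_i\cup O_i$, while the cluster of $a$ belongs to $D_i$. So the two clusters cross barrier $i$. They are equal, or they form a defective pair, or they have density less than $\gamma$ in $G_i$ by~\eqref{eq:sparse}. The number of pairs counted in (ii) is therefore at most
\[ (14r\gamma+1/M+4r\eps+\gamma)N^2\le15r\gamma N^2=\alpha N^2.\qedhere \]
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}, from the hypergraph to $r$ graphs}\label{ss:red}

Put $\beta:=1/(100r)$ and $\alpha:=\beta^2/(10r^2)$. Take $\eta_0$ from Lemma~\ref{le:stab}, and let
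\[ \eta:=\min\Bigl\{\frac{\eta_0}2,\ \frac{\beta}{8(2r)^r}\Bigr\}. \]
Let $n$ be large and let $\cH$ be as in Theorem~\ref{th:main}, with vertex set $V$. In both (a) and (b) we have $|n-(1-\lambda)N|\le2$. We assume that $\cH$ has no monochromatic Berge cycle of length $n$.

For each color $i$, form the bipartite graph $B_i$ that joins every hyperedge of color $i$ to the $\binom r2$ pairs it contains. Call a pair {\em $i$-heavy} if it lies in at least $\binom r2$ hyperedges of color $i$. By Hall's theorem, some matching of $B_i$ covers all $i$-heavy pairs. Augmenting paths keep covered vertices covered, so some maximum matching of $B_i$ covers them too. Fix such a matching, and let $G_i$ be the graph on $V$ formed by the pairs it covers.

Distinct edges of $G_i$ are matched to distinct hyperedges of color $i$ that contain them. So every cycle or path of $G_i$ lifts to a Berge cycle or path of color $i$ with the same base vertices. In particular, no $G_i$ contains $C_n$.

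\begin{claim}\label{cl:stray}
Every vertex lies in at most $2\eta N^{r-1}$ stray sets.
\end{claim}

\begin{proof}
Let $e$ be a stray hyperedge of color $i$. It contains a pair $p\notin E(G_i)$, and $p$ is not $i$-heavy. The hyperedge $e$ is matched to some pair $p'\ne p$, since otherwise we could match $e$ to $p$ and enlarge the matching.

If $r\ge4$, it follows that there are at most $\binom N2\le N^{r-2}$ stray hyperedges of color $i$ in total. Let $r=3$, and fix a vertex $x$. If $x\in e$, then $x\in p'$ or $x\in p$. Fewer than $N$ hyperedges of color $i$ are matched to a pair containing $x$. Fewer than $2N$ hyperedges of color $i$ contain a pair through $x$ that is not $i$-heavy.

Thus, for every $r\ge 3$, each vertex lies in at most $3rN^{r-2}\le\eta N^{r-1}$ stray hyperedges. By the degree condition, it also lies in at most $\eta N^{r-1}$ sets of size $r$ that are not hyperedges of $\cH$.
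\end{proof}

So there are at most $\eta_0N^r$ stray sets, and Lemma~\ref{le:stab} gives a partition $A_1,\dots,A_r$ of $V$. By part (i) of that lemma, $\bigl||A_1|-r\lambda N\bigr|\le r\alpha N$. Since $n$ is within $2$ of $(2r-2)\lambda N$, and since $\lambda>50\beta$ and $r\ge3$, we get
\begin{equation}\label{eq:sizes}
|A_j|\ge\frac N{2r}\ \text{ for all } j,\qquad |A_1|\ge\frac N2,\qquad \frac n2+40\beta N\le|A_1|<n .
\end{equation}

\subsection{Proof of Theorem~\ref{th:main}(a), the exact count}\label{ss:end}

For $x\in V$ and $i\in[r]$, let $f_i(x)$ be the proportion of the vertices of $A_1$ that are adjacent to $x$ in $G_i$.

\begin{claim}\label{cl:two}
Let $x\in V$ and let $j\ne k$ be two colors. Choose $y\in A_1$, and $a_i\in A_i$ for each $i\notin\{j,k\}$, uniformly and independently. With probability at least $1-\beta$, the set $e=\{x,y\}\cup\{a_i: i\notin\{j,k\}\}$ is a clique of size $r$ in $G_j$ or in $G_k$. In particular,
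\begin{equation}\label{eq:two}
f_j(x)+f_k(x)\ge1-\beta .
\end{equation}
\end{claim}

\begin{proof}
For large $N$, the probability that $|e|<r$ is at most $\beta/4$. Each $r$-set arises from at most two outcomes. So by Claim~\ref{cl:stray} and~\eqref{eq:sizes}, $e$ is a stray $r$-set with probability at most $4\eta(2r)^{r-1}\le\beta/4$.

By Lemma~\ref{le:stab}(ii) and~\eqref{eq:sizes}, for each $i\notin\{j,k\}$ the probability that $a_iy\in E(G_i)$ is at most $4r\alpha$. These probabilities add up to at most $4r^2\alpha\le\beta/2$.

If none of the above events occurs, then $e$ is a clique of size $r$ in some $G_i$, and $i$ must be $j$ or $k$. In that case $xy\in E(G_j)\cup E(G_k)$, which gives~\eqref{eq:two}.
\end{proof}

Call a vertex $x\in A_i$ {\em typical} if $f_i(x)\le\beta$. By Lemma~\ref{le:stab}(ii) and~\eqref{eq:sizes}, at most $2r\alpha N/\beta\le\beta N$ vertices of $V$ are not typical. By~\eqref{eq:two},
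\begin{equation}\label{eq:typ}
f_k(x)\ge1-2\beta\qquad\text{if $x\in A_i$ is typical and $k\ne i$.}
\end{equation}
Let $L$ be the set of typical vertices of $A_1$, and put
\[ X_i:=\{x\in V: f_i(x)<1/3\},\qquad X:=X_2\cup\dots\cup X_r . \]
The sets $X_1,\dots,X_r$ are pairwise disjoint by~\eqref{eq:two}, and $X_i$ contains all typical vertices of $A_i$. In particular $L\cap X=\emptyset$.

\begin{claim}\label{cl:X}
$|X|\ge(r-1)(N-n+1)$.
\end{claim}

\begin{proof}
It suffices to show that $|V\setminus X_j|<n$ for every $j\ge2$. Suppose not. Since $|L|<n$, there is a set $U$ with $L\subseteq U\subseteq V\setminus X_j$ and $|U|=n$.

In $G_j$, every vertex of $U$ has at least $|A_1|/3-\beta N>\beta N$ neighbors in $L$. A typical vertex of $U$ does not lie in $A_j$. So by~\eqref{eq:typ} and~\eqref{eq:sizes} it has at least $|A_1|-3\beta N>n/2$ neighbors in $L$.

Thus $G_j[U]$ has minimum degree greater than $\beta N$, and at most $\beta N$ of its vertices have degree at most $n/2$. By Theorem~\ref{th:Po} it is hamiltonian. So $G_j$ contains $C_n$, a contradiction.
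\end{proof}

\begin{claim}\label{cl:link}
Let $2\le t\le\lceil n/2\rceil$, and let $x_1,\dots,x_t$ be distinct vertices of $X$. Then there are distinct $y_1,\dots,y_t\in L$ such that $x_1y_1x_2y_2\dots x_ty_tx_1$ is a cycle in $G_1$.
\end{claim}

\begin{proof}
By~\eqref{eq:two}, every $x\in X$ has $f_1(x)\ge2/3-\beta$. So in $G_1$ any two vertices of $X$ have at least
\[ (1/3-2\beta)|A_1|-\beta N>2\beta N \]
common neighbors in $L$. If both are typical, then by~\eqref{eq:typ} and~\eqref{eq:sizes} they have at least $|A_1|-5\beta N>t$ common neighbors in $L$.

Choose the vertices $y_p$ greedily. First treat the at most $2\beta N$ indices $p$ for which $x_p$ or $x_{p+1}$ is not typical (with $x_{t+1}=x_1$), and then treat the remaining indices.
\end{proof}

Now let $N=n+\lfloor (n-1)/(2r-2)\rfloor$. Then $N-n+1\ge n/(2r-2)$, so Claim~\ref{cl:X} gives $|X|\ge\lceil n/2\rceil$. If $n$ is even, then Claim~\ref{cl:link} with $t=n/2$ yields $C_n$ in $G_1$, a contradiction.

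Let $n$ be odd. Apply Claim~\ref{cl:two} to a typical vertex $x\in A_2$ and the colors $1$ and $2$. The probability that $xy\in E(G_2)$ is at most $\beta$, and the probability that $a_3$ is not typical is at most $2r\beta$. As $2\beta+2r\beta<1$, for some outcome $e$ is a clique in $G_1$ and $a_3$ is typical. Then $xa_3$ is an edge of $G_1$ with both ends in $X$.

Apply Claim~\ref{cl:link} with $t=(n+1)/2$, $x_1=x$ and $x_2=a_3$, and replace the path $x_1y_1x_2$ by the edge $x_1x_2$. We obtain $C_n$ in $G_1$, again a contradiction. This proves Theorem~\ref{th:main}(a), and with it Theorem~\ref{th:cycle}. \qed

\section{Ramsey numbers of Berge paths}

\noindent{\em Proof of Theorem~\ref{th:main}(b).}\enskip
Let $N=n+\lfloor (n-2)/(2r-2)\rfloor$. A Berge cycle of length $n$ contains a Berge path with $n$ base vertices, so we may assume that $\cH$ has no monochromatic Berge cycle of length $n$. Then everything from the start of Subsection~\ref{ss:red} through Claim~\ref{cl:link} applies.

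This time $N-n+1\ge(n-1)/(2r-2)$, so $|X|\ge\lfloor n/2\rfloor$ by Claim~\ref{cl:X}. By Claim~\ref{cl:link}, $G_1$ has a cycle $C$ with $\lfloor n/2\rfloor$ vertices in each of $X$ and $L$. Since $G_1$ contains no $C_n$, the number $n$ is odd and $C$ has $n-1$ vertices.

As $\lfloor n/2\rfloor>\beta N$, some vertex of $X$ on $C$ is typical. By~\eqref{eq:typ} and~\eqref{eq:sizes}, it has more than $n/2$ neighbors in $L$ in the graph $G_1$, and one of them is not on $C$. So $G_1$ contains $P_n$, which lifts to a Berge path of color $1$ with $n$ base vertices. This proves Theorem~\ref{th:main}(b), and with it Theorem~\ref{th:path}. \qed

\end{document}
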